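\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\ }{\hfill$\diamondsuit$\smallskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The Degree--Diameter Problem for Planar Graphs\\ and Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest order of a graph in a fixed surface with given diameter and
large maximum degree $\Delta$. We show that for planar graphs of diameter $2r+1$
this order is $\frac92\Delta^r+O(\Delta^{r-1})$. This settles the planar
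degree--diameter problem asymptotically for every odd diameter; previously the
leading coefficient was known only for diameter 3. For every other surface, we
show that the leading coefficient exists, is independent of $r$, and is within 1
of the Heawood number. We find it exactly for the projective plane, the torus,
and infinitely many further surfaces. Finally, for even diameter and large
$\Delta$, we show that the largest order is exactly the same in every surface.
This answers the remaining case of a question of Miller and \v{S}ir\'a\v{n}.
\end{abstract}

\section{Introduction}

The \emph{degree--diameter problem} asks how many vertices a graph can have if
its maximum degree is at most $\Delta$ and its diameter is at most $k$.
A ball of radius $j$ in such a graph has at most
\[
M_j=1+\Delta\sum_{i=0}^{j-1}(\Delta-1)^i
\]
vertices, so the answer is at most $M_k$. For fixed $k$ this has the right order
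of magnitude, $\Delta^k$; see the survey~\cite{MS}. For graphs embedded in a
surface $\Sigma$, however, the exponent is only $\floor{k/2}$. We write
$n_\Sigma(\Delta,k)$ for the answer among graphs that embed in $\Sigma$, and
$n(\Delta,k)$ for the answer among planar graphs. These numbers are also lower
bounds for the number of colors needed for $k$th powers, as in Wegner's
conjecture on squares~\cite{Cra,W26}.

Hell and Seyffarth~\cite{HS} proved that $n(\Delta,2)=\floor{3\Delta/2}+1$ when
$\Delta\ge 8$. Tishchenko~\cite{Tis} extended this to all even diameters: for
each $r$ and all sufficiently large $\Delta$,
\begin{equation}\label{eq:tis}
n(\Delta,2r)=\floor{\frac{3\Delta}{2}\cdot\frac{(\Delta-1)^r-1}{\Delta-2}}+1
=\floor{\frac{3M_r-1}{2}}.
\end{equation}
Odd diameters have been harder. In 1995, Fellows, Hell, and
Seyffarth~\cite{FHS95} showed that $n(\Delta,2r+1)=\Theta(\Delta^r)$ and that
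$\floor{9\Delta/2}-3\le n(\Delta,3)\le 8\Delta+12$. They later constructed planar
graphs of diameter $2r+1$ and order $(\frac92-o(1))\Delta^r$~\cite{FHS98}.
Recently Dailly, Darmon, Giocanti, Hilaire, and Valicov~\cite{DDGHV} proved that
$n(\Delta,3)=\frac92\Delta+O(1)$. To our knowledge, no matching upper bound was
known for any odd diameter greater than 3.

Now let $\Sigma$ have Euler genus $g$, and let $h=\frac12(7+\sqrt{1+24g})$, the
larger root of $(h-3)(h-4)=6g$. By Euler's formula, every complete graph in
$\Sigma$ has at most $h$ vertices. The Map Color Theorem~\cite{Rin} says that
$K_{\floor h}$ embeds in $\Sigma$, unless $\Sigma$ is the Klein bottle, where
$h=7$ but the largest complete graph is $K_6$. Knor and
\v{S}ir\'a\v{n}~\cite{KS} proved that $n_\Sigma(\Delta,2)=n(\Delta,2)$ for large
$\Delta$, and Miller and \v{S}ir\'a\v{n}~\cite{MS} asked whether the same holds
for every diameter. Feria-Pur\'on and Pineda-Villavicencio~\cite{FP} showed that
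it fails for odd diameter, by building graphs of order $(\floor
h-o(1))\Delta^r$ (with 6 in place of $\floor h$ for the Klein bottle). The best
upper bounds that we know of are due to Nevo, Pineda-Villavicencio, and
Wood~\cite{NPW}. For large $\Delta$, they are $O(g+1)\Delta^r$ for diameter $2r$
and $O(g^{3/2}+1)\Delta^r$ for diameter $2r+1$.

This leaves two questions. What is the leading coefficient for odd diameter? And
does the surface matter at all for even diameter? Throughout, the constants
hidden in $O(\cdot)$ depend only on $\Sigma$ and $r$.

\begin{mainthm}
For each surface $\Sigma$ there is a number $c(\Sigma)\in\frac12\mathbb Z$ such
that the following hold for every integer $r\ge 1$.
\begin{enumerate}[(a)]
\item $n_\Sigma(\Delta,2r+1)=c(\Sigma)\Delta^r+O(\Delta^{r-1})$.
\item If $\Sigma$ is the sphere, then $c(\Sigma)=\frac92$. Otherwise $\floor h\le
c(\Sigma)<h+\frac12$, where for the Klein bottle the lower bound is replaced by 6.
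\item If $\Delta$ is sufficiently large, then $n_\Sigma(\Delta,2r)=n(\Delta,2r)$.
\end{enumerate}
\end{mainthm}

In particular, $c(\Sigma)=h$ whenever $h$ is an integer and $\Sigma$ is neither
the sphere nor the Klein bottle. For example, the coefficient is 6 for the
projective plane and 7 for the torus. For each remaining surface, (b) leaves at
most three possible values, and we do not decide among them. We also do not
determine the lower order term in (a).

Our approach resembles the use of \emph{regions} by Choi, Cranston, and
Pierron~\cite{CCP}, who built on Bonamy, Cranston, and Postle~\cite{BCP}. In
their work on coloring squares, a region is a large bundle of short paths between
two vertices of high degree, and it becomes a single edge of an auxiliary plane
graph. We define regions of radius $r$, and show that boundedly many of them
contain all but $O(\Delta^{r-1})$ vertices. To find them, we combine weak
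coloring numbers, which have been applied to graph powers before~\cite{KYY}, with
the argument behind the Erd\H{o}s--Rado Sunflower Lemma~\cite{ER}.

The auxiliary graph leads to a fractional matching problem, the same one that
arises for diameter 3 in~\cite{DDGHV}. Its planar optimum, $\frac92$, was found
there. That upper bound also follows from work of Cames van Batenburg, de Joannis
de Verclos, Kang, and Pirot~\cite{CJKP} on strong cliques in multigraphs. We give
a short proof, by contracting a random matching, that also handles the other
surfaces.

We now define $c(\Sigma)$. Two edges of a graph \emph{touch} if they share an
endpoint or some edge joins an endpoint of one to an endpoint of the other. A
\emph{pattern} in $\Sigma$ is a pair $(H,B)$, where $H$ is a graph that embeds in
$\Sigma$ and $B$ is a subgraph of $H$, such that
\begin{itemize}
\item each component of $B$ is a single edge or an odd cycle, and
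\item every two edges of $B$ touch in $H$.
\end{itemize}
The \emph{weight} of the pattern is $|V(B)|/2$. If a maximum matching of $B$ has
$\nu$ edges, then contracting them gives a $K_\nu$ minor of $H$. So $\nu\le h$,
and $|V(B)|\le 3\nu\le 3h$. Hence there is a largest weight of a pattern in
$\Sigma$, and we call it $c(\Sigma)$.

The lower bounds in the Main Theorem come from the lemma below, which follows the
constructions in~\cite{FHS98,FP}. Section~\ref{sec:odd} proves the upper bound in
(a), Section~\ref{sec:patterns} proves the upper bounds in (b), and
Section~\ref{sec:even} proves (c).

\begin{lem}\label{lem:lower}
We have $n_\Sigma(\Delta,2r+1)\ge c(\Sigma)\Delta^r-O(\Delta^{r-1})$. Further,
$c(\Sigma)\ge\frac92$, and $c(\Sigma)\ge j$ whenever $K_j$ embeds in $\Sigma$.
\end{lem}

\begin{proof}
Take a pattern $(H,B)$ of weight $c(\Sigma)$. We may assume that $V(H)=V(B)$ and
that $\Delta$ is large. For $e\in E(B)$, let $y_e=\frac12$ if $e$ lies on a cycle
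of $B$, and let $y_e=1$ otherwise. Consider the rooted tree of depth $r$ in which
the root has $\floor{y_e(\Delta-|V(H)|)}$ children and each other vertex of depth
less than $r$ has $\Delta-1$ children. Glue this tree to its mirror image along
the leaves. The result can be drawn in a disc with the two roots on the boundary.
So we can add it to $H$ alongside $e$, identifying the roots with the endpoints
of $e$.

Doing this for all $e\in E(B)$ gives a graph in $\Sigma$ with maximum degree at
most $\Delta$. Its order is at least $\sum_e
y_e\Delta^r-O(\Delta^{r-1})$, and $\sum_e y_e=c(\Sigma)$. Each vertex of the two
trees for $e$ is within distance $r$ of both endpoints of $e$; for a non-leaf,
this uses the edge $e$ itself. Since the edges of $B$ pairwise touch, the
diameter is at most $2r+1$.

To get a pattern of weight $j$, add a pendant edge at each vertex of $K_j$, and
let $B$ consist of these edges. To get weight $\frac92$, start with the
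octahedron. Let $B$ consist of one triangle, together with a new pendant edge at
each of the other three vertices. These three vertices are pairwise adjacent and
each has two neighbors on the triangle, so the edges of $B$ pairwise touch.
\end{proof}

\section{Graphs with odd diameter}\label{sec:odd}

This section proves the following theorem, which bounds the clique number of the
$(2r+1)$st power of $G$. Taking $S=V(G)$ completes the proof of part (a).

\begin{thm}\label{thm:odd}
Let $G$ be a graph in $\Sigma$ with maximum degree at most $\Delta$. If the
vertices of $S\subseteq V(G)$ are pairwise at distance at most $2r+1$, then
$|S|\le c(\Sigma)\Delta^r+O(\Delta^{r-1})$.
\end{thm}

We first partition $S$ into a bounded number of regions. Each region either has
size $O(\Delta^{r-1})$ or is attached to at most two vertices. We then replace
each region of the second kind by an edge. The sizes of the regions give a
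fractional matching on these edges, and from this we extract a pattern.

\subsection{Structure of Regions}\label{sec:regions}

We will reuse this subsection for even diameter, so fix $k\in\{2r,2r+1\}$ and a
graph $G$ in $\Sigma$ with maximum degree at most $\Delta$.

Given a linear order of $V(G)$, a vertex $z$ is \emph{weakly $k$-reachable} from
$x$ if $z$ is the smallest vertex on some $x,z$-path of length at most $k$. We
need the fact that graphs excluding a fixed minor have bounded weak coloring
numbers; see~\cite{HOQRS}. That is, there is a constant $w=w(\Sigma,k)$ such that
$V(G)$ has an order in which at most $w$ vertices are weakly $k$-reachable from
each vertex. Let $t=kw+1$.

\begin{lem}\label{lem:trees}
For each $x\in V(G)$ we can choose a tree $T_x\subseteq G$, rooted at $x$, so
that the following hold.
\begin{enumerate}[(T1)]
\item $T_x$ has at most $t$ vertices, and each vertex $z$ of $T_x$ has depth
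$\dist(x,z)\le k$.
\item If $\dist(x,y)\le k$, then some $z\in V(T_x)\cap V(T_y)$ satisfies
$\dist(x,z)+\dist(z,y)\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
In a breadth-first search tree rooted at $x$, take the union of the paths from
$x$ to the vertices weakly $k$-reachable from $x$. This tree $T_x$ satisfies
(T1). For (T2), let $z$ be the smallest vertex on a shortest $x,y$-path. It is
weakly $k$-reachable from both $x$ and $y$.
\end{proof}

Suppose that $K\subseteq V(T_x)$. For $z\in K$, let $\gamma_x(z)$ be the first
vertex of $K$ on the path in $T_x$ from $x$ to $z$. The \emph{trace} of $x$ on
$K$ is the function $z\mapsto(\dist(x,z),\gamma_x(z))$. For a fixed $K$, there
are at most $L=((k+1)t)^t$ possible traces.

Let $s=\max\{2g+3,\,3\floor h\}$ and $m=st$. A \emph{region} is a nonempty set
$Q\subseteq V(G)$, together with a set $K\subseteq V(G)$ called its
\emph{kernel}, satisfying two conditions.
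\begin{enumerate}[(R1)]
\item Each $x\in Q$ has $K\subseteq V(T_x)$, and all vertices of $Q$ have the
same trace on $K$.
\item For every set $Z$ of at most $m$ vertices, some $x\in Q$ has $V(T_x)\cap
Z\subseteq K$.
\end{enumerate}

\begin{lem}\label{lem:partition}
Every $S\subseteq V(G)$ can be partitioned into at most $L(Lm)^t$ regions.
\end{lem}

\begin{proof}
We prove by induction on $j$ that if $|K|=t-j$ and $K\subseteq V(T_x)$ for all
$x\in X$, then $X$ can be partitioned into at most $L(Lm)^j$ regions. The lemma
is the case $K=\varnothing$.

Split $X$ into at most $L$ classes according to the trace on $K$. Each class
satisfies (R1). If $j=0$, then $V(T_x)=K$ for all $x\in X$, so each class also
satisfies (R2). Now suppose that $j>0$ and some class violates (R2), as witnessed
by $Z$. For each $x$ in this class, choose a vertex $z\in (V(T_x)\cap Z)\setminus
K$. These choices split the class into at most $m$ parts, and we apply induction
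to each part, with $K\cup\{z\}$ in place of $K$. In total we get at most $L\cdot
m\cdot L(Lm)^{j-1}$ regions.
\end{proof}

\begin{lem}\label{lem:select}
Let $Q_1,\ldots,Q_j$ be regions, not necessarily distinct, with kernels
$K_1,\ldots,K_j$. If $j\le s$, then there exist $x_i\in Q_i$ such that
$V(T_{x_i})\cap V(T_{x_{i'}})\subseteq K_i\cap K_{i'}$ whenever $i\ne i'$.
\end{lem}

\begin{proof}
Choose $x_1,\ldots,x_j$ in order. To choose $x_i$, apply (R2) with $Z$ the union
of the trees $T_{x_1},\ldots,T_{x_{i-1}}$ and the kernels $K_{i+1},\ldots,K_j$.
This set has at most $st$ vertices. Suppose that $i<i'$ and $z$ lies in both
$T_{x_i}$ and $T_{x_{i'}}$. The choice of $x_{i'}$ gives $z\in K_{i'}$, and then
the choice of $x_i$ gives $z\in K_i$.
\end{proof}

Let $Q$ be a region with kernel $K$. By (R1), the following terms do not depend
on the choice of $x\in Q$. The \emph{depth} of $z\in K$ is $\dist(x,z)$, and $z$
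is a \emph{gate} if $\gamma_x(z)=z$. The region is \emph{deep} if every vertex of
$K$ has depth at least $r$, and is \emph{shallow} otherwise. A \emph{center} of a
deep region is a vertex of its kernel with depth exactly $r$. Note that every
center is a gate.

Each shallow region lies in a ball of radius $r-1$. So, in a partition given by
Lemma~\ref{lem:partition},
\begin{equation}\label{eq:shallow}
\text{the shallow regions contain only $O(\Delta^{r-1})$ vertices in total.}
\end{equation}
The next lemma lets us treat each deep region as an edge.

\begin{keylem}
Every deep region has at most two gates. Moreover, let $Q_1,\ldots,Q_j$ be deep
regions with $j\le s$, and let $U$ be the set of all their gates. Form $H$ from
$G[U]$ by joining the two gates of each $Q_i$ that has two gates. Then $H$ embeds
in $\Sigma$.
\end{keylem}

\begin{proof}
Choose $x_1,\ldots,x_j$ by Lemma~\ref{lem:select}. Since $Q_i$ is deep and $r\ge
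1$, we have $x_i\notin K_i$. Let $P_i$ be the component of $T_{x_i}-K_i$ that
contains $x_i$. Each gate of $Q_i$ has its parent in $P_i$. By our choice of the
$x_i$, the connected subgraphs $P_1,\ldots,P_j$ are pairwise disjoint and avoid
$K_1\cup\cdots\cup K_j$.

Suppose that a deep region has three gates. Apply the previous paragraph to
$2g+3$ copies of this region, and contract each $P_i$. This gives a $K_{3,2g+3}$
minor of $G$. But a bipartite graph in $\Sigma$ with $2g+6$ vertices has at most
$2(2g+6)-4+2g=6g+8$ edges, whereas $K_{3,2g+3}$ has $6g+9$. This proves the first
statement. For the second, whenever $Q_i$ has two gates, contract $P_i$ into one
of them. This shows that $H$ is a minor of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}: Regions Yield Patterns}

Let $k=2r+1$, and partition $S$ into regions by Lemma~\ref{lem:partition}. Below
we consider only regions of this partition. By~\eqref{eq:shallow}, it suffices to
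show that the deep regions contain at most $c(\Sigma)\Delta^r$ vertices.

\begin{clm}\label{clm:touch}
For any two deep regions, possibly equal, some center of one of them is a gate of
the other or is adjacent in $G$ to a center of the other. In particular, every
deep region has a center.
\end{clm}

\begin{clmproof}
Call the regions $Q$ and $Q'$, and choose $x\in Q$ and $x'\in Q'$ by
Lemma~\ref{lem:select}. By (T2), some vertex $z$ in both kernels has
$\dist(x,z)+\dist(z,x')\le 2r+1$. Both terms are at least $r$. So, by symmetry,
$z$ is a center of $Q$ and has depth at most $r+1$ in $Q'$. If $z$ is not a gate
of $Q'$, then $\gamma_{x'}(z)$ is a proper ancestor of $z$ with depth at least
$r$. Thus it is the parent of $z$ and is a center of $Q'$.
\end{clmproof}

By the Key Lemma, each deep region $Q$ has one or two centers. If it has two,
then let $e(Q)$ be the pair of them. If it has only one center, $u$, then let
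$e(Q)=uu^*$, where $u^*$ is a new vertex that depends only on $u$. Let $F$ be the
simple graph formed by the edges $e(Q)$.

\begin{clm}\label{clm:embed}
Every subgraph of $F$ with at most $s$ edges and no isolated vertices is a
subgraph of a graph in $\Sigma$ in which these edges pairwise touch.
\end{clm}

\begin{clmproof}
For each of the given edges $e$, choose a deep region $Q$ with $e(Q)=e$. Form $H$
from these regions as in the Key Lemma, and add the required edges $uu^*$. These
are pendant edges, so the graph still embeds in $\Sigma$. It contains all the
given edges, since centers are gates.

Consider two chosen regions $Q$ and $Q'$, and let $z$ be the vertex from
Claim~\ref{clm:touch}, say a center of $Q$. If $z$ is a center of $Q'$, then
$e(Q)$ and $e(Q')$ share $z$. If $z$ is another gate of $Q'$, then by
construction $H$ has an edge from $z$ to the center of $Q'$. Otherwise $z$ is
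adjacent to a center of $Q'$ in $G$, and hence in $H$. In each case the two edges
touch.
\end{clmproof}

For each edge $e$ of $F$, let $y(e)=\Delta^{-r}\sum_{Q:\,e(Q)=e}|Q|$. The regions
with center $u$ are disjoint, and consist of vertices at distance exactly $r$
from $u$. There are at most $\Delta^r$ such vertices. So the values of $y$ on the
edges at any vertex of $F$ sum to at most 1; that is, $y$ is a fractional
matching of $F$.

By a theorem of Balinski~\cite{Bal}, every graph has a maximum fractional
matching supported on vertex-disjoint single edges, of value 1, and odd cycles,
of value $\frac12$ on each edge. Let $B$ be the support of such a fractional
matching of $F$. Now $\sum_e y(e)\le |V(B)|/2$.

If $B$ has a matching of size $\floor h+1$, then Claim~\ref{clm:embed} gives a
graph in $\Sigma$ with a $K_{\floor h+1}$ minor, which is impossible. So $B$ has
at most $3\floor h\le s$ edges. Applying Claim~\ref{clm:embed} to $B$ gives a
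pattern, so $|V(B)|/2\le c(\Sigma)$. Hence the deep regions contain
$\Delta^r\sum_e y(e)\le c(\Sigma)\Delta^r$ vertices. This proves
Theorem~\ref{thm:odd}. \hfill$\square$

\section{Patterns of large weight}\label{sec:patterns}

Together with Lemma~\ref{lem:lower}, the next two propositions give part (b) of
the Main Theorem.

\begin{prop}\label{prop:plane}
Every pattern in the sphere has weight at most $\frac92$.
\end{prop}

\begin{prop}\label{prop:surface}
If $g\ge 1$, then every pattern in $\Sigma$ has weight less than $h+\frac12$.
\end{prop}

Both follow by applying Euler's formula to a random minor, which we describe
first.

\subsection{Contracting a Random Matching}

Fix a pattern $(H,B)$ of weight $W$. Say that $B$ consists of $a$ single edges
and odd cycles $C_1,\ldots,C_q$. Let $C_i$ have length $\ell_i=2\nu_i+1$, with
$\ell_1\ge\cdots\ge\ell_q$, and let $\nu=a+\sum_i\nu_i$. Note that
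\[
W=\nu+\tfrac q2\le\tfrac32\nu \qquad\text{and}\qquad \nu\le h.
\]

For each $i$, independently, choose a uniformly random vertex $p_i$ of $C_i$. The
path $C_i-p_i$ has a unique perfect matching. These matchings and the $a$ single
edges form a matching $M$ of size $\nu$. We say that a vertex \emph{sees} an edge
if it is adjacent in $H$ to an endpoint of that edge. Let $o_i$ be the expected
number of edges of $M\cap E(C_i)$ that $p_i$ sees. Let $\rho_{ij}$ be the
probability that $p_i$ and $p_j$ are adjacent in $H$.

\begin{lem}\label{lem:euler}
For $i\ne j$, we have $\rho_{ij}\ge\frac{\ell_i+1}{4\ell_i}$. Further, if $\nu\ge
3$, then
\begin{equation}\label{eq:euler}
\binom\nu2+\sum_i\left((\nu-\nu_i)\frac{\ell_i+1}{2\ell_i}+o_i\right)
+\sum_{i<j}\rho_{ij}\le 3(\nu+q)-6+3g.
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be an edge of $B$ outside $C_i$. Since $f$ touches every edge of $C_i$,
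the vertices of $C_i$ that see $f$ form a vertex cover of $C_i$. So there are at
least $(\ell_i+1)/2$ of them. Sum this over the edges $f$ of $C_j$. Each edge of
$H$ between the two cycles is counted at most twice, so there are at least
$\ell_j(\ell_i+1)/4$ such edges. This gives the bound on $\rho_{ij}$.

Now form a simple graph $J$ from $H[V(B)]$ by contracting $M$ and deleting
parallel edges. It has $\nu+q$ vertices and embeds in $\Sigma$, so it has at most
$3(\nu+q)-6+3g$ edges. The $\nu$ contracted edges form a clique in $J$. The
$\nu-\nu_i$ edges of $M$ outside $C_i$ are chosen independently of $p_i$, so
$p_i$ sees each of them with probability at least $(\ell_i+1)/(2\ell_i)$. Thus
the left side of~\eqref{eq:euler} is at most the expected number of edges of $J$.
\end{proof}

\begin{lem}\label{lem:own}
If $\ell_i=3$, then $o_i=1$. If $\ell_i\ge5$, then $o_i\ge 2$ and
$o_i\ge(\nu_i+3)/3$. If $\ell_i=13$, then $o_i>3$.
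\end{lem}

\begin{proof}
The first statement is clear, so assume that $\ell=\ell_i\ge 5$. Label the
vertices of $C_i$ in order by $\mathbb Z_\ell$, and let $e_j=\{j,j+1\}$. When
$p_i=p$, the edges of $M$ on $C_i$ are $e_{p+1},e_{p+3},\ldots,e_{p+\ell-2}$.
Vertex $p$ sees the first and the last of these, so $o_i\ge2$. This suffices when
$\ell\le 7$, so assume that $\ell\ge9$. Call $(p,e_{p+j})$ a \emph{sighting} if
$j$ is odd, $3\le j\le\ell-4$, and $p$ sees $e_{p+j}$. The number of sightings is
$\ell(o_i-2)$.

Call an ordered pair $(e_b,e_{b+d})$ \emph{far} if $4\le d\le\ell-4$. There are
$\ell(\ell-7)$ far pairs. For each, choose an edge $pz$ of $H$ with $p\in e_b$
and $z\in e_{b+d}$. Now $z-p\in\{3,\ldots,\ell-3\}$, so there is a sighting
$(p,f)$ with $z\in f$. Charge the far pair to this sighting. Only two edges of
$C_i$ contain $p$ and only three meet $f$, so each sighting is charged at most
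six times. Hence $o_i\ge2+(\ell-7)/6=(\nu_i+3)/3$.

Finally, suppose that $\ell=13$ and $o_i=3$. Now every sighting is charged
exactly six times. A sighting $(p,e_{p+3})$ would be charged fewer times, since
$(e_p,e_{p+2})$ is not far. So no vertex $p$ is adjacent to $p+3$ or $p+4$. Since
$e_p$ and $e_{p+4}$ touch, each $p$ must be adjacent to $p+5$. Thus each $p$ is
also adjacent to $p-5=p+8$, and sees both $e_{p+5}$ and $e_{p+7}$. This gives
$o_i\ge 4$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:plane}: The Sphere}

Suppose that $g=0$ and $W\ge5$. Since $\frac23W\le\nu\le4$, we have $\nu=4$ and
$q\ge2$. So each cycle has length at most 7. Let $d_i$ denote the $i$th term of
the first sum in~\eqref{eq:euler}. That inequality becomes
\begin{equation}\label{eq:plane}
\sum_i d_i+\sum_{i<j}\rho_{ij}\le 3q.
\end{equation}
By Lemma~\ref{lem:own}, a triangle has $d_i=3$ and a 5-cycle has
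$d_i\ge\frac{16}5$. Since $\rho_{12}>0$, inequality~\eqref{eq:plane} fails unless
$B$ contains a 7-cycle. So $B$ consists of a 7-cycle $C_1$ and a triangle $C_2$,
and $\rho_{12}\ge\frac13$. Label the vertices of $C_1$ in order by $\mathbb Z_7$.

Suppose that $H$ has an edge of the form $\{j,j+3\}$. When $p_1$ is either
endpoint of this edge, it sees all three edges of $M$ on $C_1$. So $o_1\ge
2+\frac27$ and $d_1\ge\frac47+\frac{16}7$. Now the left side of~\eqref{eq:plane}
is at least $\frac{20}7+3+\frac13>6$, a contradiction.

Hence $H$ has no such edge. Since $\{j-1,j\}$ and $\{j+2,j+3\}$ touch, $j$ is
adjacent to $j+2$ for every $j$. But now the sets $\{0\}$, $\{1\}$, $\{2\}$,
$\{3,5\}$, and $\{4,6\}$ form a $K_5$ minor of $H$, again a contradiction.
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:surface}: All Other Surfaces}

Suppose that $g\ge1$ and $W\ge h+\frac12$. Since $h\ge6$, we have
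$W\ge\frac{13}2$, and so $\nu\ge5$. Since $\nu\le h$, we have $q\ge1$. Let
\[
z_i=\frac{\nu-\nu_i}{\ell_i}+2o_i-\frac94
\qquad\text{and}\qquad
Y=a+\sum_i z_i .
\]
Double~\eqref{eq:euler}, and use $\rho_{ij}\ge\frac14$ and
$\sum_i(\nu-\nu_i)=q\nu-\nu+a$. This gives
\begin{align*}
6g&\ge \nu^2+q\nu+\frac{q^2}4-8\nu-4q+12+Y\\
&=\left(W-\frac72\right)\left(W-\frac92\right)+Y-\frac{15}4 .
\end{align*}
Since $W-\frac12\ge h$, the product in the last line is at least $(h-3)(h-4)=6g$.
So $Y\le\frac{15}4$. We reach a contradiction by showing that $Y>\frac{15}4$.

By Lemma~\ref{lem:own}, a triangle has
$z_i=\frac{\nu-1}3-\frac14\ge\frac{13}{12}$, and every longer cycle has
$z_i\ge\frac74$. If all the cycles are triangles, then $Y\ge a+q=\nu\ge5$. So
assume that $\ell_1\ge5$. We consider three cases.

\medskip\noindent\textbf{Case 1: $q\ge3$.}
Now $Y\ge\frac74+2\cdot\frac{13}{12}=\frac{47}{12}>\frac{15}4$.

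\medskip\noindent\textbf{Case 2: $q=2$.}
Now $\nu=W-1$, so $\nu\ge6$ and $z_2\ge\frac{17}{12}$. If $a\ge1$, then $Y\ge
1+\frac74+\frac{17}{12}>\frac{15}4$. If $\ell_2\ge5$, then
$z_2\ge\frac74+\frac{\nu_1}{\ell_2}\ge\frac74+\frac25$, so $Y\ge\frac72+\frac25>
\frac{15}4$. Otherwise $a=0$ and $\nu_2=1$, so $\nu_1\ge5$. Lemma~\ref{lem:own}
then gives $z_1\ge\frac{16}3-\frac94=\frac{37}{12}$, so
$Y\ge\frac{37}{12}+\frac{17}{12}>\frac{15}4$.

\medskip\noindent\textbf{Case 3: $q=1$.}
Now $\nu\ge6$ and $\nu_1=\nu-a$. By Lemma~\ref{lem:own},
\[
Y\ge a+2o_1-\frac94\ge\frac a3+\frac{2\nu}3-\frac14\ge\frac{15}4 .
\]
Equality throughout requires $a=0$, $\nu=6$, and $o_1=3$. But then $\ell_1=13$,
which contradicts the last statement of Lemma~\ref{lem:own}. \hfill$\square$

\section{Extension to even diameter}\label{sec:even}

For even diameter, regions give an exact bound. Every planar graph embeds in
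$\Sigma$, so the following theorem and Tishchenko's formula~\eqref{eq:tis}
together give part (c) of the Main Theorem.

\begin{thm}
If $\Delta$ is sufficiently large, in terms of $\Sigma$ and $r$, then
$n_\Sigma(\Delta,2r)\le(3M_r-1)/2$.
\end{thm}

\begin{proof}
Let $G$ be a graph in $\Sigma$ with maximum degree at most $\Delta$ and diameter
at most $2r$. Let $k=2r$, and partition $V(G)$ into regions by
Lemma~\ref{lem:partition}. By Lemma~\ref{lem:select} and (T2), any two deep
regions, possibly equal, have a common kernel vertex whose two depths sum to at
most $2r$. This vertex is a center of both.

If there are no deep regions, or they all have a common center,
then~\eqref{eq:shallow} gives $|V(G)|\le M_r+O(\Delta^{r-1})$, which suffices for
large $\Delta$. So assume otherwise. The sets of centers have size at most 2,
pairwise intersect, and have no common element. Hence there are three deep
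regions whose sets of centers are $\{u_1,u_2\}$, $\{u_2,u_3\}$, and
$\{u_1,u_3\}$, for some distinct $u_1,u_2,u_3$.

Fix $v\in V(G)$, and let $Q$ be the region with centers $u_1$ and $u_2$. By the
Key Lemma, these are its only gates. Apply (R2) with $Z=V(T_v)$ to choose $x\in
Q$. By (T2), some vertex $z$ in the kernel of $Q$ has
$\dist(x,z)+\dist(z,v)\le2r$. The path in $T_x$ from $x$ to $z$ passes through a
gate $u\in\{u_1,u_2\}$, so $\dist(x,z)=r+\dist(u,z)$. Thus $\dist(u,v)\le r$. The
same argument applies to the other two regions. So every vertex of $G$ lies in at
least two of the balls of radius $r$ around $u_1$, $u_2$, and $u_3$.

In particular, each $u_i$ is within distance $r$ of some other $u_j$. So one of
the three is within distance $r$ of both others, and lies in all three balls.
Summing the sizes of the balls gives $2|V(G)|+1\le 3M_r$.
\end{proof}

\end{document}
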